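\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,array,booktabs,longtable,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\title[Complete intersection invariant rings of $\SL_n$]{A short completion of the classification of representations of $\SL_n$ with complete intersection invariant ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

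\begin{document}

\begin{abstract}
Shmel'kin determined the representations of $\SL_n$ whose invariant ring is a complete intersection, apart from three single cases and three series. Braun settled these with a graph calculus, Hilbert series computations and a new Gr\"obner basis algorithm. We give a short proof that uses none of these tools and can be checked by hand. In each case we construct a complete intersection that agrees with the quotient outside codimension two. This produces generators and relations at the same time.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $W$ be a finite-dimensional complex representation of $\SL_n$ without trivial summands and let $R=\CC[W]^{\SL_n}$. The \emph{homological dimension} $\hd R$ is the minimal number of homogeneous generators of $R$ minus its Krull dimension. The ring is \emph{regular} if $\hd R=0$, a \emph{hypersurface} if $\hd R=1$, and a \emph{complete intersection} if $\hd R$ relations suffice to define it.

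The regular cases are known from~\cite{KPV,AG,Sch78}, and Nakajima~\cite{Na} treated complete intersections for irreducible $W$. For arbitrary $W$, Shmel'kin~\cite{Sh} found a list containing all complete intersections and decided all but six of its entries. Write $V$ for the standard representation, $\La^k$ and $S^k$ for its exterior and symmetric powers, $S_\lambda$ for a Schur module and $\Ad$ for the adjoint representation. The undecided entries were
$$
U_1=2\La^2+\La^3+V^*,\quad U_2=3\La^2+V^*\quad (n=5),\qquad U_3=3V+\La^3+V^*\quad(n=7),
$$
and, for odd $n\ge5$,
$$
W_1=2\La^2+4V^*,\qquad W_2=V+2\La^2+3V^*,\qquad W_3=S^2+\La^2+2V^*.
$$
Braun~\cite{Br} showed that all six give complete intersections and obtained the following theorem.

\begin{introthm}[Shmel'kin, Braun]\label{thm:main}
The ring $\CC[W]^{\SL_n}$ is a non-regular complete intersection exactly when $W$ or $W^*$ occurs in the table below. An entry $[\,\cdot\,]_d$ has homological dimension $d$, and the other entries are hypersurfaces.
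\end{introthm}

{\small
\binoppenalty=10000 \relpenalty=10000
\renewcommand{\arraystretch}{1.35}
\begin{longtable}{@{}l>{\raggedright\arraybackslash}p{0.87\textwidth}@{}}
\toprule
$n=2$ & $4V$, \ $3S^2$, \ $V+2S^2$, \ $2V+S^2$, \ $V+S^3$, \ $S^2+S^3$, \ $V+S^4$, \ $S^2+S^4$, \ $2S^4$, \ $S^5$, \ $S^6$, \ $[2S^3]_2$\\
$n=3$ & $2S^2+(S^2)^*$, \ $S^2+\Ad$, \ $V+S^3$, \ $V^*+S^3$, \ $3S^2$, \ $2\Ad$\\
$n=4$ & $S^3$, \ $6\La^2$, \ $V+4\La^2$, \ $2V+3\La^2$, \ $V+V^*+3\La^2$, \ $V+S_{(2,2)}$, \ $\La^2+S_{(2,2)}$, \ $[3\La^2+S^2]_2$, \ $[2\La^2+\Ad]_3$, \ $[2V+2V^*+2\La^2]_2$, \ $[3V+V^*+2\La^2]_2$, \ $[4V+2\La^2]_3$\\
$n=5$ & $V+3\La^2$, \ $3V^*+2\La^2$, \ $V+2\La^2+\La^3$, \ $[V^*+3\La^2]_3$, \ $[V^*+2\La^2+\La^3]_2$, \ $[4V^*+2\La^2]_4$\\
$n=6$ & $V+V^*+\La^2+\La^3$, \ $2V^*+\La^2+\La^3$, \ $[2V+\La^2+\La^3]_2$, \ $[3V+3V^*+\La^3]_2$, \ $[4V+V^*+\La^3]_2$, \ $[4V+2V^*+\La^3]_4$\\
$n=7$ & $3V+\La^3$, \ $2V+2V^*+\La^3$, \ $V+3V^*+\La^3$, \ $4V^*+\La^3$, \ $\La^2+\La^3$, \ $\La^3+\La^5$, \ $[3V+V^*+\La^3]_2$, \ $[4V^*+2\La^2]_2$\\
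$n=8$ & $2V+\La^3$, \ $V+V^*+\La^3$, \ $2V^*+\La^3$\\
\midrule
$n\ge3$ & $nV+nV^*$, \ $nV^*+S^2$, \ $V+(n-1)V^*+S^2$, \ $2V+rV^*+S^2$~$(r\le n-3)$, \ $V+2S^2$, \ $V^*+2S^2$, \ $V+S^2+(S^2)^*$, \ $V+V^*+\Ad$, \ $[2V+(n-2)V^*+S^2]_2$, \ $[(n+1)V+rV^*]_r$~$(1\le r\le n)$\\
$n\ge4$ & $nV^*+\La^2$~($n$~even), \ $V+nV^*+\La^2$, \ $3V+(n-1)V^*+\La^2$, \ $4V+rV^*+\La^2$~$(r\le n-3)$, \ $[2V+nV^*+\La^2]_2$, \ $[4V+(n-2)V^*+\La^2]_2$, \ $[2V+\La^2+S^2]_{n-1}$, \ $[V+V^*+\La^2+S^2]_{n-2}$, \ $[2V^*+\La^2+S^2]_{\max(2,n-3)}$\\
$n\ge5$ & $[kV+lV^*+2\La^2]_{\max(\lfloor n/2\rfloor,\,n-l-1)}$ $(k+l=4,\ l\le n-2,\ (n,l)\ne(7,4))$, \ $3V+\La^2+(\La^2)^*$, \ $[4V+\La^2+(\La^2)^*]_{(n+2)/2}$~($n$~even), \ $[3V+V^*+\La^2+(\La^2)^*]_{\lceil n/2\rceil}$, \ $[2V+2V^*+\La^2+(\La^2)^*]_{\lfloor n/2\rfloor}$, \ $V+S^2+(\La^2)^*$, \ $[2V+S^2+(\La^2)^*]_{(n+2)/2}$~($n$~even), \ $[V+V^*+S^2+(\La^2)^*]_{\lceil n/2\rceil}$, \ $[2V^*+S^2+(\La^2)^*]_{\lfloor n/2\rfloor}$\\
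\bottomrule
\end{longtable}}

Three subscripts differ from the table printed in~\cite{Br}. There the values for $U_1$ and $U_2$ are interchanged, and $W_1$ with $n=7$ falls under the general formula. Our values agree with~\cite[Props.~2.1, 2.2, 3.5]{Br}.

Our starting point is the same as Braun's. Shmel'kin's results~\cite[Thms.~0.1, 0.2]{Sh}, which we use as tabulated in~\cite{Br} and do not reprove, say that \emph{Theorem~\ref{thm:main} holds for every $W$ other than the $U_i$, the $W_i$ and their duals}. So the theorem follows from Propositions~\ref{prop:U1}, \ref{prop:U2}, \ref{prop:U3}, \ref{prop:W12} and~\ref{prop:W3} below.

The proof in~\cite{Br} starts from lists of generators obtained in earlier work. It finds syzygies, mostly by a graph calculus, and shows that there are no others by means of Hilbert series, some of them found by computer. For the series it also needs rings of covariants and specially constructed Gr\"obner bases. We need no list of generators, Hilbert series or Gr\"obner basis. We rely on the fact that regular functions on a complete intersection extend across subsets of codimension two, and use it in two ways.

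For $U_2$, $W_1$ and $W_2$, passing to a stabilizer leaves a vector group acting by translations. The action is the first map of a four-term complex. The second map then gives the generators and the third gives the relations. For $U_1$, $U_3$ and $W_3$, we describe $R$ on two principal open sets, where it is computed by linear algebra or by a classical first fundamental theorem, and intersect the results.

Several ingredients have earlier sources. Restriction to a stabilizer is classical, see~\cite{PV}. The dimension count in Lemma~\ref{le:trans} is the usual one for symmetric algebras of modules, see Avramov~\cite{Av} and Huneke~\cite{Hu}. The complex in Lemma~\ref{le:koszul} is an instance of the Weyman complex~\cite{We} of elimination theory. The passage from $U_3$ to $G_2$ is due to Shmel'kin and is also used in~\cite{Br}. The determinantal shape of the relations for $W_3$ is already visible in the degeneration of~\cite[Lemma~3.12]{Br}.

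Section~\ref{sec:tech} contains the general lemmas. Section~\ref{sec:single} treats the $U_i$ and Section~\ref{sec:serial} the $W_i$.

\section{The basic techniques}\label{sec:tech}

\subsection{Standard facts}

We identify $\La^nV$ with $\CC$. As $\SL_n$ is connected and has no nontrivial characters, every factor of an invariant is an invariant, and $\dim R\ge\dim W-\dim\SL_n$. We also use the following.

\begin{enumerate}[(F1)]
\item If $R\cong\CC[y_1,\dots,y_N]/(r_1,\dots,r_c)$ has dimension $N-c$ and all $r_i$ lie in $(y_1,\dots,y_N)^2$, then $R$ is a complete intersection with $\hd R=c$. The isomorphism need not be graded. Indeed, all local rings are complete intersections, the largest dimension of a tangent space is $N$, and on a cone this maximum is attained at the vertex.

\item Let $W^\circ\subset W$ be a stable open set whose complement has codimension at least two. If $W^\circ\to\SL_n/H$ is equivariant, with fibre $\Phi$ over the base point, then restriction gives $R=\OO(W^\circ)^{\SL_n}\cong\OO(\Phi)^H$.

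\item By a \emph{weight} we mean a fixed rational linear combination of the degrees in the summands of $W$. Let $B\subset R'$ be subalgebras of $R$ that are $\ZZ$-graded by weight, and let $u\in B$ have weight one. If every element of $R'$ agrees on $\{u=1\}$ with an element of $B$, then $R'\subset B[1/u]$. For if $f$ has weight $m$ and agrees there with $\sum b_j$, where $b_j$ has weight $j$, then rescaling gives $f=\sum b_ju^{m-j}$.

\item The invariants of a full orthogonal or symplectic group, acting on vectors $x_i$ and on self-adjoint or skew-adjoint operators, are generated by the $\tr\Xi$ and the $(x_i,\Xi x_j)$. Here $\Xi$ runs through the words in the operators, including the empty word. This is Weyl's theorem that invariants are complete contractions~\cite{Weyl}, \cite[\S9]{PV}.

\item The $G_2$-invariants of four imaginary octonions $x_1,\dots,x_4$ are generated by the $(x_i,x_j)$, the $(x_i\times x_j,x_k)$ with $i<j<k$, and $((x_1\times x_2)\times x_3,x_4)$. This is Schwarz's first fundamental theorem~\cite{Sch88}. He uses the alternation of the last function, which changes it by a polynomial in the $(x_i,x_j)$.
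\end{enumerate}

\subsection{Pencils of skew forms}

Let $P_d$ be the space of polynomials in $z$ of degree at most $d$. The vector group $H_p=P_{2p-1}^*$ acts on $P_d\oplus P_{2p-1-d}^*$ by
\begin{equation}\label{eq:hankel}
h\cdot(f,g)=\bigl(f,\ g+h(f\,\cdot\,)\bigr).
\end{equation}
For $n=2p+1$ we identify the module with $d=p-1$ with $V^*$, and the one with $d=p$ with $V$. They are dual by the invariant pairing $g(f')-g'(f)$.

\begin{lemma}\label{le:pencil}
For $n=2p+1$ and any $\SL_n$-module $W'$, we have $\CC[2\La^2+W']^{\SL_n}\cong\CC[W']^{H_p}$. The isomorphism is restriction to Kronecker's pair of skew forms on $V^*$,
$$
\omega_j\bigl((f,g),(f',g')\bigr)=g'(z^{j-1}f)-g(z^{j-1}f'),\qquad j=1,2.
$$
\end{lemma}

\begin{proof}
The kernel of $\omega_2-\lambda\omega_1$ is spanned by the evaluation $\mathrm{ev}_\lambda\in P_p^*$, and any $p+1$ evaluations form a basis of $P_p^*$. So an element of the stabilizer acts on $P_p^*$ by a scalar $\mu$. As it preserves $\omega_1$, it acts on $V^*/P_p^*$ by $\mu^{-1}$. Its determinant is $\mu$, so $\mu=1$.

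A map $(f,g)\mapsto(f,g+hf)$ preserves both forms if and only if the numbers $h_{ab}=(hz^a)(z^b)$ satisfy $h_{ab}=h_{ba}$ and $h_{a,b+1}=h_{b,a+1}$ for $0\le a,b<p$. This says that $h_{ab}$ depends only on $a+b$. So the stabilizer is $H_p$, and the orbit has dimension $n^2-1-2p=\dim 2\La^2$. Its complement contains no divisor, since this would give a nonconstant invariant. Now apply (F2).
\end{proof}

\subsection{Invariants of translations}

\begin{lemma}\label{le:trans}
Let $Y,E^1,\dots,E^4$ be finite-dimensional vector spaces and let
$$
E^1\xrightarrow{\ \alpha_y\ }E^2\xrightarrow{\ \beta_y\ }E^3\xrightarrow{\ \gamma_y\ }E^4\longrightarrow0
$$
be a complex depending polynomially on $y\in Y$, with $\gamma_0=0$. Suppose that it is exact for $y$ in a dense open set $Y^\circ$, and that $Y\setminus Y^\circ$ is a finite union of locally closed sets $Y_i$ with
$$
\codim Y_i\ge\dim\coker\gamma_y+2\qquad\text{for all }y\in Y_i.
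$$
Let $h\in E^1$ act on $Y\times E^2$ by $(y,e)\mapsto(y,e+\alpha_yh)$. Then the invariant ring is the coordinate ring of the scheme $X=\{(y,x)\in Y\times E^3:\gamma_yx=0\}$. This is a presentation as in \textup{(F1)}, with $c=\dim E^4$.
\end{lemma}

\begin{proof}
Put $d=\dim Y+\dim E^3-\dim E^4$. The part $X^\circ$ of $X$ over $Y^\circ$ is a vector bundle of total dimension $d$, and the part over each $Y_i$ has dimension at most $d-2$. So $X$ is a complete intersection of dimension $d$. It is Cohen--Macaulay, so $\OO(X)=\OO(X^\circ)$. The map $\beta\colon Y^\circ\times E^2\to X^\circ$ is a surjection of vector bundles whose fibres are the orbits. As $Y\setminus Y^\circ$ has codimension at least two,
$$
\OO(X^\circ)=\OO(Y^\circ\times E^2)^{E^1}=\CC[Y\times E^2]^{E^1}.
$$
The equations of $X$ have no linear terms because $\gamma_0=0$.
\end{proof}

\subsection{Intersecting two localizations}

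If $a,b$ is a regular sequence in a domain $B$, then $B=B[1/a]\cap B[1/b]$. The next lemma applies this without computing the relations of $B$.

\begin{lemma}\label{le:charts}
Let $R=\bigoplus_{k\in\ZZ}R_k$ be graded by a weight. Let $\delta\in R_{-1}$, $u,w\in R_1$ and $x_1,\dots,x_r\in R_0$ be homogeneous polynomials, with $u,w$ coprime and $\deg x_i\le\deg\delta$. Suppose that
\begin{enumerate}[\upshape(a)]
\item $x_1,\dots,x_r,\delta$ are algebraically independent and $R[1/\delta]=\CC[x,\delta^{\pm1}]$;
\item $R\subset R_0[w,u^{\pm1}]$.
\end{enumerate}
Then $R$ is a complete intersection with $\hd R=2$.
\end{lemma}

\begin{proof}
By (a) we have $R_0=\CC[x]$, so $\delta u=F(x)$ and $\delta w=G(x)$ for polynomials $F,G$. A common factor of $F$ and $G$ in $\CC[x]$ divides $\delta$ in $R$. It is thus a unit of $\CC[x,\delta^{\pm1}]$, hence constant. Therefore $\delta,\ u,\ \delta u-F,\ \delta w-G$ is a regular sequence in the polynomial ring on the symbols $x,\delta,u,w$. By homogeneity it is regular in any order. So
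$$
B=\CC[x,\delta,u,w]/(\delta u-F,\ \delta w-G)
$$
is a complete intersection in which $\delta,u$ is a regular sequence. The map $B\to R$ is injective, since $B\subset B[1/\delta]=\CC[x,\delta^{\pm1}]$. By (a) and (b), $R\subset B[1/\delta]\cap B[1/u]=B$. Finally, $F$ and $G$ have no linear terms because $\deg x_i\le\deg\delta$.
\end{proof}

\section{The single cases}\label{sec:single}

\subsection{The case $(\SL_5,U_1)$}

\begin{proposition}\label{prop:U1}
The ring $\CC[U_1]^{\SL_5}$ is a complete intersection of homological dimension two.
\end{proposition}

\begin{proof}
Write a point as $(\omega_1,\omega_2,\psi,\xi)$ with $\omega_i\in\La^2V$, $\psi\in\La^2V^*\cong\La^3V$ and $\xi\in V^*$. We use the weight $(-\deg_\omega+\deg_\psi+3\deg_\xi)/5$, which is integral on invariants of the centre of $\SL_5$. Put
$$
v_i=\iota_\xi\omega_i\in V,\qquad u=\psi\wedge\psi\wedge\xi,\qquad w=\psi(v_1,v_2).
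$$
Both $u$ and $w$ have weight one. They are coprime: $u$ is irreducible, since a proper factor would not have integral weight, and $w$ is linear in $\psi$. We check the conditions of Lemma~\ref{le:charts}.

(a) By Lemma~\ref{le:pencil}, $R=\CC[\La^2V^*+V^*]^{H_2}$. Here $V^*=\langle e_1,e_2\rangle\oplus\CC^3$, and $H_2$ fixes $\CC^3$ and sends $e_i$ to $e_i+h_i$, where $h_1,h_2$ are the rows of a $2\times3$ Hankel matrix. Write
$$
\psi=\delta\,e_1\wedge e_2+e_1\wedge m_2+m_1\wedge e_2+k,\qquad\xi=a_1e_1+a_2e_2+\nu,
$$
with $m_i,\nu\in\CC^3$ and $k\in\La^2\CC^3$. The group sends $m_i$ to $m_i+\delta h_i$. It fixes $\delta$, $a_1$, $a_2$ and
$$
q=\delta k-m_1\wedge m_2,\qquad y=\delta\nu-a_1m_1-a_2m_2.
$$
Where $\delta\ne0$, we can use $\delta,m,a,q,y$ as coordinates. So $R[1/\delta]=\CC[x,\delta^{\pm1}]$, where $x$ consists of $m_{12}-m_{21}$, $m_{13}-m_{22}$ and the eight components of $a,q,y$.

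To find the weights, compose the scaling $(t^{-1}\omega_i,t\psi,t^3\xi)$ with the element of $\SL_5$ that acts by $t^{-3}$ on the $e_i$ and by $t^2$ on $\CC^3$. The composite fixes Kronecker's pair, $m$ and $a$. It multiplies $\delta$ by $t^{-5}$, and $k,\nu$ by $t^5$. So $\delta$ has weight $-1$ and the $x_i$ have weight zero. This determines their degrees in $\omega$, and gives $\deg\delta=7$ and $\deg x_i\in\{2,4,6\}$.

(b) If $u=1$, then $\psi$ is symplectic on $K=\ker\xi$, and $\ker\psi$ is spanned by a vector $c$ with $\xi(c)=1$. These pairs $(\psi,\xi)$ form one orbit, with stabilizer $\Sp(K)$. Fix one of them and write $\omega_i=c\wedge v_i+X_i$ with $X_i\in\La^2K$. By (F3) it suffices to show that the restriction $C$ of $R_0[w]$ contains all $\Sp(K)$-invariants of $v_1,v_2,X_1,X_2$.

Regard $a\wedge b$ as the operator $y\mapsto\psi(y,b)a-\psi(y,a)b$. Then $X_i$ is self-adjoint, $\omega_ic=0$, and $\omega_iy=X_iy+\psi(y,v_i)c$ for $y\in K$. A word in the $X_i$ has the same trace as the corresponding word in the $\omega_i$, and the latter trace has weight zero. So $C$ contains all traces. A traceless self-adjoint operator on $K$ has scalar square. Hence every word is a $C$-linear combination of $1,X_1,X_2$ and either one of $X_1X_2$, $X_2X_1$. By (F4) it remains to show that $C$ contains all $\psi(v_i,X_kv_j)$ and $\psi(v_i,X_iX_kv_j)$.

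For $y\in K$ we have, up to a fixed nonzero factor,
$$
\omega_i\wedge\omega_i\wedge(y+\lambda c)=\tr(X_i)\,\psi(v_i,y)-2\psi(v_i,X_iy)+\lambda\tau_i,
$$
where $\tau_i$ is an invariant of $X_i$ alone and so lies in $C$. The invariants $\omega_i\wedge\omega_i\wedge v_j$ have weight zero, so $\psi(v_i,X_iv_j)\in C$. As $\psi(v_i,X_kv_j)$ is skew in $i,j\in\{1,2\}$, all these functions lie in $C$. The invariants $\omega_i\wedge\omega_i\wedge(\omega_kv_j)$ also have weight zero, and they now give $\psi(v_i,X_iX_kv_j)\in C$.
\end{proof}

\subsection{The case $(\SL_5,U_2)$}

\begin{proposition}\label{prop:U2}
The ring $\CC[U_2]^{\SL_5}$ is a complete intersection of homological dimension three. It is generated by the entries of a traceless $3\times3$ matrix $M$ and a symmetric $3\times3$ matrix $Q$, subject to $MQ=QM^T$.
\end{proposition}

\begin{proof}
Write a point as $(\omega_1,\omega_2,\omega_3,\xi)$. Outside codimension two, the vectors $a_i=\iota_\xi\omega_i\in\ker\xi$ are independent, and $\SL_5$ is transitive on such tuples $(a_1,a_2,a_3,\xi)$. We apply (F2), fixing a basis $a_1,a_2,a_3,b,c$ with $\xi=c^*$. With $A=\langle a_1,a_2,a_3\rangle$, the fibre consists of the triples
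$$
\omega_i=c\wedge a_i+\sum_jM_{ij}\,b\wedge a_j+\theta_i,\qquad\theta_i\in\La^2A.
$$
The stabilizer consists of the maps $b\mapsto b+y$, $c\mapsto c+\lambda b+x$ with $x,y\in A$ and $\lambda\in\CC$. Identify $\La^3A$ with $\CC$, and define matrices $\Theta_{ij}=\theta_i\wedge a_j$ and $[x]_{ij}=x\wedge a_i\wedge a_j$. The action is
$$
M\mapsto M+\lambda I,\qquad\Theta\mapsto\Theta+[x]+M[y].
$$
The invariants of $\lambda$ and $x$ are the polynomials in $Z=\Theta+\Theta^T$ and the traceless part of $M$, which we again call $M$. There remains the action $Z\mapsto Z+M[y]-[y]M^T$ of the skew matrices $[y]$.

Let $s,t$ be the commuting operators $Z\mapsto MZ$ and $Z\mapsto ZM^T$ on $3\times3$ matrices. Let $\chi$ be the characteristic polynomial of $M$ and let $\beta$ be the polynomial $(\chi(s)-\chi(t))/(s-t)$. By the Cayley--Hamilton theorem we have a complex
$$
\La^2\CC^3\xrightarrow{\ s-t\ }S^2\CC^3\xrightarrow{\ \beta\ }S^2\CC^3\xrightarrow{\ s-t\ }\La^2\CC^3\longrightarrow0 .
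$$
If $M$ has a cyclic vector, the space of matrices is isomorphic to $\CC[s,t]/(\chi(s),\chi(t))$, and transposition exchanges $s$ and $t$. Over $\CC[t]/(\chi(t))$ we have the factorization $\chi(s)=(s-t)\beta$ into monic polynomials in $s$. So the kernel of each factor is the image of the other. Moreover, every antisymmetric polynomial is $s-t$ times a symmetric one. Hence the complex is exact.

A nonzero traceless $M$ without a cyclic vector is the traceless part of a rank one matrix $v\eta^T$. These $M$ form a set of codimension three. The last map is then $Q\mapsto v\wedge Q\eta$, which has corank one. The point $M=0$ has codimension eight and corank three. So Lemma~\ref{le:trans} applies.
\end{proof}

\subsection{The case $(\SL_7,U_3)$}

We recall the classical facts on $\varphi\in\La^3\CC^7$, see~\cite{SK,Hi}. There is an irreducible invariant $u$ of degree seven. The set $\{u=1\}$ is one $\SL_7$-orbit, with stabilizer $G_2$ acting on $V$ as on the imaginary octonions. On this orbit the symmetric form
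$$
\langle\eta,\eta'\rangle=\varphi\wedge\iota_\eta\varphi\wedge\iota_{\eta'}\varphi
$$
on $V^*$ is nondegenerate.

\begin{proposition}\label{prop:U3}
The ring $\CC[U_3]^{\SL_7}$ is a complete intersection of homological dimension two.
\end{proposition}

\begin{proof}
Write a point as $(\varphi,v_1,v_2,v_3,\xi)$. We use the weight $(\deg_\varphi-2\deg_v+2\deg_\xi)/7$, which is integral on invariants of the centre. Put $v_{123}=v_1\wedge v_2\wedge v_3$ and
$$
\ell=\varphi\wedge v_{123}\in\La^6V=V^*,\qquad\delta=\langle\ell,\ell\rangle,\qquad w=\langle\xi,\xi\rangle.
$$
The weights of $\delta,u,w$ are $-1,1,1$, and $\deg\delta=11$. As $w$ is cubic in $\varphi$, it is coprime to $u$. We check the conditions of Lemma~\ref{le:charts}.

(a) The covector $\ell$ vanishes only if the $v_i$ are dependent or $\varphi$ maps to zero in $\La^3(V/\langle v_1,v_2,v_3\rangle)$. This happens in codimension four. Assume $\ell\ne0$, put $K=\ker\ell$, and choose $c$ with $\ell(c)=1$. Then $v_i\in K$ and
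$$
\varphi=c\wedge\omega+\Omega,\qquad\omega=\iota_\ell\varphi\in\La^2K,\quad\Omega\in\La^3K.
$$
The vanishing of $\ell$ on $K$ means $\omega\wedge v_{123}=0$. So $\omega=\sum v_i\wedge b_i$ for some $b_i\in K$, and
$$
\delta=c\wedge\omega^3=\pm6\,v_{123}\wedge b_{123}\wedge c.
$$

Suppose that $\delta\ne0$, so that $(v,b,c)$ is a basis of $V$. We make this basis canonical. Replacing $c$ by $c+y$ with $y\in K$ changes $\Omega\wedge\omega$ by $-y\wedge\omega^2$. So exactly one $c$ gives $\Omega\wedge\omega=0$. With $\hat v_1=v_2\wedge v_3$ and so on cyclically, this condition says that
$$
\Omega=\mu\,b_{123}+\sum X_{ij}\,v_i\wedge\hat b_j+\sum S_{ij}\,b_i\wedge\hat v_j+\zeta\,v_{123}
$$
with $X$ and $S$ symmetric. The condition $\ell(c)=1$ reads $\mu\,b_{123}\wedge v_{123}\wedge c=1$. By Cartan's lemma the $b_i$ are unique up to $b_i\mapsto b_i+\sum T_{ij}v_j$ with $T$ symmetric. This changes $X$ by $-\mu T$, so exactly one choice gives $X=0$.

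Conversely, any basis $(v,b,c)$, symmetric $S$ and scalar $\zeta$ define by these formulas a tensor $\varphi$ with this canonical basis. Adding the coordinates of $\xi$, we obtain an equivariant bijective morphism $\GL_7\times\CC^{14}\to\{\delta\ne0\}$. It is an isomorphism since the target is smooth. Hence $R[1/\delta]=\CC[x,\delta^{\pm1}]$, where $x$ consists of the fourteen functions
$$
\delta S_{ij},\qquad\delta\zeta,\qquad\xi(v_i),\qquad\xi(b_i),\qquad\delta\,\xi(c).
$$
In $(\varphi,v,\xi)$, the degrees of $b_i$, $c$ and $\delta$ are $(2,2,0)$, $(-1,-3,0)$ and $(5,6,0)$. So these functions have degrees $(4,2,0)$, $(6,3,0)$, $(0,1,1)$, $(2,2,1)$ and $(4,3,1)$. All have weight zero and total degree at most nine.

We must still show that the $x_i$ lie in $R$. For this it suffices that every invariant $f$ of negative weight be divisible by $\delta$. The polynomial $\delta$ is irreducible, since its factors are units of $\CC[x,\delta^{\pm1}]$. So it is enough to show that $f$ vanishes at the points with $\delta=0$ and $\ell\ne0$. At such a point the $v_i$ and $b_i$ lie in a five-dimensional subspace $K'\subset K$, and therefore $\varphi\in\La^2K'\wedge V$. Compose the scaling $(t\varphi,t^{-2}v_i,t^2\xi)$ with the element of $\SL_7$ that acts by $t^2$ on $K'$ and by $t^{-5}$ on a complement. The resulting point has a limit as $t\to0$, while the value of $f$ is multiplied by a negative power of $t$. So this value is zero.

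(b) Define a product on $V$ by $\eta(a\times b)=\varphi\wedge\iota_\eta\varphi\wedge a\wedge b$. For $u=1$ it is nonzero and $G_2$-equivariant, hence a nonzero multiple of the octonion cross product. Then $(a,b)=\tr\bigl(y\mapsto a\times(b\times y)\bigr)$ is a nonzero multiple of the inner product. The $\SL_7$-invariants
$$
(v_i,v_j),\quad(v_1\times v_2,v_3),\quad\xi(v_i),\quad\xi(v_i\times v_j),\quad\xi\bigl((v_1\times v_2)\times v_3\bigr)
$$
have weight zero. By (F5), these and $w$ restrict to generators of the $G_2$-invariants of $v_1,v_2,v_3,\xi$. Now (F3) gives (b).
\end{proof}

\section{The serial cases}\label{sec:serial}

Throughout this section, $n=2p+1$ with $p\ge2$.

\subsection{The cases $(\SL_{2p+1},W_1)$ and $(\SL_{2p+1},W_2)$}

These are the cases $l=4$ and $l=3$ of the following statement.

\begin{proposition}\label{prop:W12}
For $0\le l\le4$, the invariant ring of $2\La^2+(4-l)V+lV^*$ is a complete intersection. Its homological dimension is $2p-l$ if $p\ge3$, and $4-l+\binom l3$ if $p=2$.
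\end{proposition}

Number the last four summands by $a=1,\dots,4$. Put $d_a=p$ for a summand $V$ and $d_a=p-1$ for a summand $V^*$, and let $Y=\bigoplus P_{d_a}$. For $I\subset\{1,2,3,4\}$ put $e_I=\sum_{a\in I}d_a-n$. A point $f\in Y$ consists of sections $f_a$ of the bundles $\OO(d_a)$ on $\PP^1$. It defines a twisted Koszul complex $\mathcal K_f$ with terms $\bigoplus_{|I|=j}\OO(e_I)$ in degrees $j=0,\dots,4$.

Let $L$ be the exterior algebra on $\varepsilon_1,\dots,\varepsilon_4$ over $\CC[z^{\pm1}]$ and write $f=\sum f_a\varepsilon_a$. We split $L$ into four graded subspaces, spanned by the monomials $z^m\varepsilon_I$ with
$$
Z:\ 0\le m\le e_I,\qquad T:\ e_I<m<0,
$$
$$
M:\ m\ge0,\ m>e_I,\qquad M':\ m<0,\ m\le e_I.
$$
Subscripts denote the projections to these subspaces.

\begin{lemma}\label{le:koszul}
The hypercohomology of $\mathcal K_f$ is the cohomology of the complex with terms $E^j=Z^j\oplus T^{j-1}$ and differential
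$$
(k,g)\longmapsto\Bigl(f\wedge k+\bigl(f\wedge(f\wedge g)_M\bigr)_Z,\ -(f\wedge g)_T\Bigr).
$$
\end{lemma}

\begin{proof}
The sections of $\mathcal K_f$ on the two standard charts and on their intersection are $L_+=Z\oplus M$, $L_-=Z\oplus M'$ and $L$. Cancelling $L_-$ in the \v Cech complex leaves the complex $L_+^j\oplus(L/L_-)^{j-1}$ with differential $d(x,y)=(f\wedge x,\ \bar x-f\wedge y)$. The elements $(x,0)$ and $d(x,0)=(f\wedge x,\bar x)$ with $x\in M$ span an acyclic subcomplex. Since $L/L_-=T\oplus M$, its degree $j$ part is a vector space complement to $E^j$. Reducing $d(k,g)=(f\wedge k,-f\wedge g)$ modulo this subcomplex gives the formula.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:W12}]
We have $e_I<0$ for $|I|\le2$, $e_I\ge p-4$ for $|I|=3$, and $e_I=2p-l-1\ge-1$ for $|I|=4$. So $Z^0,Z^1,Z^2,T^4$ vanish, and the complex of Lemma~\ref{le:koszul} is
$$
T^0\longrightarrow T^1\longrightarrow Z^3\oplus T^2\xrightarrow{\ \gamma_f\ }Z^4\oplus T^3 .
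$$
Its maps are polynomial in $f$ and vanish at $f=0$. We have $\dim Z^4=2p-l$. The space $T^3$ is zero for $p\ge3$ and has dimension $\binom l3$ for $p=2$. So $\dim E^4$ is the asserted homological dimension, and it is at most $2p$.

The residue pairing identifies $T^0$ with $H_p=P_{2p-1}^*$ and $T^1$ with $\bigoplus P_{2p-1-d_a}^*$. Up to sign, the first map then gives the translations~\eqref{eq:hankel}. By Lemma~\ref{le:pencil} we have $R=\CC[Y\times T^1]^{T^0}$, and it remains to check the hypotheses of Lemma~\ref{le:trans}.

Let $f\ne0$, and let $D\subset\PP^1$ be the common zero scheme of the $f_a$, of degree $e\le p$. The cohomology sheaves of $\mathcal K_f$ are supported on the finite scheme $D$, and the top one is isomorphic to $\OO_D$. So our complex is exact if $e=0$, and $\dim\coker\gamma_f=e$ in general. The choice of $D$ involves $e$ parameters, and vanishing on $D$ imposes $e$ independent conditions on each $f_a$. Hence the $f$ with a given $e\ge1$ form a set of codimension at least $3e\ge e+2$. Finally, the point $f=0$ has codimension at least $4p\ge\dim E^4+2$.
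\end{proof}

\subsection{The case $(\SL_{2p+1},W_3)$}

\begin{proposition}\label{prop:W3}
The ring $\CC[W_3]^{\SL_{2p+1}}$ is a complete intersection of homological dimension $2p-2$.
\end{proposition}

A point of $W_3$ consists of a symmetric matrix $S$, a skew matrix $A$ and an $n\times2$ matrix $\xi$. We have $\adj A=\kappa\kappa^T$, where $\kappa$ is the covector of signed Pfaffians of size $2p$. The entries and coefficients of the following are invariants:
$$
\pi=\xi^TS\kappa,\qquad\sigma=\xi^TS\xi,\qquad\alpha=\xi^TA\xi,
$$
$$
q(z)=\det(zS+A)=\sum_{j=0}^nq_jz^j,\qquad N(z)=\xi^TS\adj(zS+A)S\xi=\sum_{j=0}^{2p}N_jz^j.
$$
Transposition shows that $q$ is odd and $N(z)^T=N(-z)$. For invertible $S$ we have
\begin{equation}\label{eq:infty}
N/q=\sum_{k\ge0}(-1)^kz^{-k-1}\,\xi^TS(S^{-1}A)^k\xi .
\end{equation}
This and the value at $z=0$ give
\begin{equation}\label{eq:N}
N_0=\pi\pi^T,\qquad N_{2p-1}=-q_n\alpha,\qquad N_{2p}=q_n\sigma.
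\end{equation}
By Jacobi's theorem, the $2\times2$ minors of an adjugate are divisible by the determinant. Hence
\begin{equation}\label{eq:rel}
\det N(z)=q(z)\,t(z)
\end{equation}
for an odd polynomial $t=t_1z+t_3z^3+\dots+t_{2p-1}z^{2p-1}$ with invariant coefficients. By~\eqref{eq:N}, the coefficient of $z^{4p-2}$ in $\det N$ is $q_n\Delta$, where $\Delta$ is a polynomial in $q_n,\sigma,\alpha,N_{2p-2}$. So the two top coefficients of~\eqref{eq:rel} give
\begin{equation}\label{eq:t}
t_{2p-1}=q_n\det\sigma,\qquad t_{2p-3}=\Delta-q_{n-2}\det\sigma.
\end{equation}

Now regard the entries of
$$
q_1,q_3,\dots,q_n,\qquad\pi,\ \sigma,\ \alpha,\qquad N_1,\dots,N_{2p-2},\qquad t_1,t_3,\dots,t_{2p-5}
$$
as variables, with $\sigma^T=\sigma$, $\alpha^T=-\alpha$ and $N_j^T=(-1)^jN_j$. There are $6p+1$ of them, and we give them the degrees of the corresponding invariants. Define the other $N_j$ and $t_j$ by~\eqref{eq:N} and~\eqref{eq:t}. Then only $z^2,z^4,\dots,z^{4p-4}$ occur in $\det N-qt$. Let $B$ be the quotient of the polynomial ring by these $2p-2$ coefficients. They are homogeneous and have no linear terms.

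\begin{lemma}\label{le:W3}
The ring $B$ is a complete intersection domain of dimension $4p+3$, and $q_1,\ q_n\pi_1$ is a regular sequence in it.
\end{lemma}

\begin{proof}
Set all variables equal to zero except the upper right entries of $N_1,\dots,N_{2p-2}$. If $b(z)$ is the upper right entry of $N(z)$, the equations become $b(z)b(-z)=0$ and force $b=0$. So the equations and the other $4p+3$ variables form a homogeneous system of parameters of the polynomial ring. Thus $B$ is a complete intersection, and it is a finite free module over the polynomial ring in those variables. They include $\pi_1$ and all $q_j$, which gives the regular sequence.

By freeness, $B$ embeds in $B\otimes_{\CC[q_1,\dots,q_n]}\Bbbk$, where $\Bbbk$ is an algebraic closure of $\CC(q_1,\dots,q_n)$. Over $\Bbbk$ we may take $N_{2p},N_{2p-1}$ as variables in place of $\sigma,\alpha$, and $q$ has simple roots $0,\pm\lambda_1,\dots,\pm\lambda_p$. Division by $q$ eliminates $t$ and leaves the equations $\det N(\lambda_j)=0$ for $j=1,\dots,p$. By Lagrange interpolation, $\pi$ and the entries of the $N(\lambda_j)$ are coordinates on the space of all $(\pi,N_1,\dots,N_{2p})$. So over $\Bbbk$ we obtain the product of a plane and $p$ quadric cones of rank four. This scheme is integral.
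\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:W3}]
Let $\bar B$ be the image of $B$ in $R$. We claim that $R$ lies in both $\bar B[1/(q_n\pi_1)]$ and $\bar B[1/q_1]$.

A point with $q_n=\det S=1$ can be moved to one with $S=I$. There an invariant of even degree in $\xi$ restricts to an invariant of $\mathrm O_n=\mathrm{SO}_n\times\{\pm I\}$. By (F4) it is a polynomial in the $\tr A^k$ and the entries of the $\xi^TA^k\xi$. By Newton's formulas and~\eqref{eq:infty}, these are polynomials in the coefficients of $q$ and $N$. Apply (F3) to the parts of $\bar B$ and $R$ of even degree in $\xi$, with the weight $(\deg_S+\deg_A-\frac12\deg_\xi)/n$. This weight is integral there because the centre of $\SL_n$ acts trivially. We find that the even invariants lie in $\bar B[1/q_n]$. An odd invariant becomes even on multiplication by $\pi_1$, which proves the first inclusion.

At a point with $q_1=\kappa^TS\kappa=1$, the kernel of $A$ is $\CC\kappa$, and $A$ is symplectic on its $S$-orthogonal complement. So the point can be moved to one of the form
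$$
A=\begin{pmatrix}0&0\\0&J\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&JX\end{pmatrix},\qquad\xi=\begin{pmatrix}\pi^T\\\eta\end{pmatrix},
$$
where $J$ is a fixed skew matrix of Pfaffian one and $X\in\mathfrak{sp}(J)$. There
$$
q/z=\det(I+zX),\qquad\alpha=\eta^TJ\eta,\qquad\sigma=\pi\pi^T+\eta^TJX\eta,
$$
$$
N/q=\pi\pi^T/z+\sum_{k\ge0}(-z)^k\,\eta^TJX^{k+2}\eta .
$$
So the restriction of $\bar B$ contains the $\tr X^k$ and the entries of $\pi$ and of all $\eta^TJX^k\eta$. By (F4) these generate the $\Sp_{2p}$-invariants. Now (F3) with the weight $\deg_S$ proves the second inclusion.

It follows that $\dim\bar B=\dim R\ge\dim W_3-\dim\SL_n=4p+3$. By Lemma~\ref{le:W3}, the map $B\to\bar B$ is therefore an isomorphism, and
$$
R\subset B[1/q_1]\cap B[1/(q_n\pi_1)]=B.
$$
So $R=B$, and (F1) gives $\hd R=2p-2$.
\end{proof}

This settles the last of the six cases and proves Theorem~\ref{thm:main}.

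\begin{thebibliography}{99}

\bibitem{AG} O.~M. Adamovich and E.~O. Golovina, \emph{Simple linear Lie groups having a free algebra of invariants}, Selecta Math. Soviet. \textbf{3} (1983/84), 183--220.

\bibitem{Av} L.~L. Avramov, \emph{Complete intersections and symmetric algebras}, J. Algebra \textbf{73} (1981), 248--263.

\bibitem{Br} L. Braun, \emph{Completing the classification of representations of $\SL_n$ with complete intersection invariant ring}, arXiv:1812.01978.

\bibitem{Hi} N. Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{Hu} C. Huneke, \emph{On the symmetric algebra of a module}, J. Algebra \textbf{69} (1981), 113--119.

\bibitem{KPV} V.~G. Kac, V.~L. Popov and E.~B. Vinberg, \emph{Sur les groupes lin\'eaires alg\'ebriques dont l'alg\`ebre des invariants est libre}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976), 875--878.

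\bibitem{Na} H. Nakajima, \emph{Representations of a reductive algebraic group whose algebras of invariants are complete intersections}, J. Reine Angew. Math. \textbf{367} (1986), 115--138.

\bibitem{PV} V.~L. Popov and E.~B. Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem{Sch78} G.~W. Schwarz, \emph{Representations of simple Lie groups with regular rings of invariants}, Invent. Math. \textbf{49} (1978), 167--191.

\bibitem{Sch88} G.~W. Schwarz, \emph{Invariant theory of $G_2$ and $\mathrm{Spin}_7$}, Comment. Math. Helv. \textbf{63} (1988), 624--663.

\bibitem{Sh} D.~A. Shmel'kin, \emph{On representations of $\SL_n$ with algebras of invariants being complete intersections}, J. Lie Theory \textbf{11} (2001), 207--229.

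\bibitem{Weyl} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\bibitem{We} J. Weyman, \emph{Calculating discriminants by higher direct images}, Trans. Amer. Math. Soc. \textbf{343} (1994), 367--389.

\end{thebibliography}

\end{document}
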